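\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\RHom}{\mathbb R\!\operatorname{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathbf s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cotorsion modules, localizations, and contramodules]
{Cotorsion modules, localizations, \\ and contramodules over
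Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module $C$ over a commutative Noetherian ring $R$ is cotorsion if and
only if $\Ext^1_R(S^{-1}R,C)=0$ for all multiplicative subsets $S$, and
if and only if $\Ext^i_R(R_\p,C)=0$ for all primes $\p$ and
$1\le i\le\dim R/\p$. Nothing is assumed about the Krull dimension or
the cardinality of the spectrum, and the bound on $i$ is sharp.
Cotorsion modules are also characterized by left resolutions whose
$n$-th term is a product of contramodules at primes of height at
least~$n$. Among all commutative rings with Noetherian spectrum, we
determine those for which the localizations suffice as test modules, and
we construct a locally Artinian ring for which they do not. The same
method proves both Optimistic Conjectures of Positselski and Sl\'avik on
strongly flat modules.
\end{abstract}

\maketitle
\tableofcontents

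\section*{Introduction}

A module $C$ over a commutative ring $R$ is called \emph{cotorsion} if
$\Ext^1_R(F,C)=0$ for every flat module~$F$. One would like to replace
the class of all flat modules in this definition by a list of explicit
ones. For $R=\Z$, the group $\Q$ alone is enough. Positselski
\cite[Theorem~13.9(b)]{P} proved that a single localization $S^{-1}R$ is
enough over any Noetherian ring of Krull dimension~$1$, and he described
the cotorsion modules over such rings in terms of contramodules
\cite[Corollaries~13.12 and~13.13]{P}. The commutative rings for which
one localization is enough were determined by Bazzoni and
Positselski~\cite{BP}.

In higher dimensions, the results so far have involved a countability
assumption. Positselski and Sl\'avik \cite[Theorem~1.17]{PS} showed that
the localizations at countable multiplicative subsets are enough when
$R$ is Noetherian with countable spectrum. Hrbek, Positselski, and
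Sl\'avik \cite{HPS} showed that, over any Noetherian ring, a module that
is $\Ext^1$-orthogonal to these localizations is $\Ext^1$-orthogonal to
all countably generated flat modules. Neither theorem characterizes the
cotorsion modules over $\mathbb C[x,y]$.

We prove that \emph{a module $C$ over an arbitrary commutative
Noetherian ring $R$ is cotorsion if and only if\/
$\Ext^1_R(S^{-1}R,C)=0$ for all multiplicative subsets $S\subset R$}.
Equivalently, every flat module is a direct summand of a transfinite
extension of localizations of~$R$. Moreover, \emph{$C$ is cotorsion if
and only if}
$$
 \Ext^i_R(R_\p,C)=0\qquad\text{for all $\p\in\Spec R$ and
 $1\le i\le\dim R/\p$}
$$
(Theorem~\ref{main}). In dimension~$1$ this is the theorem of~\cite{P}.
The bound on $i$ cannot be lowered in any dimension
(Theorem~\ref{sharp}). We also determine exactly which families of
localizations detect cotorsion modules by the vanishing of all
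$\Ext^{>0}$ (Theorem~\ref{families}). It follows that the countability
of the spectrum in \cite[Theorem~1.17]{PS} is necessary as well as
sufficient.

The description by contramodules extends too. \emph{A module over a
Noetherian ring is cotorsion if and only if it has a left resolution
whose $n$-th term is a product of $\p$-contramodule $R_\p$-modules over
the primes $\p$ of height at least~$n$} (Theorem~\ref{resolution}). In
Krull dimension $d$ such a resolution has length at most~$d$, and this
bound is also sharp.

The arguments are not confined to Noetherian rings. If only the
topological space $\Spec R$ is Noetherian, then the localizations
suffice as test modules precisely when certain zero-dimensional local
rings attached to $R$ are perfect (Corollary~\ref{which-rings}). For an
arbitrary commutative ring and a multiplicative subset $S$ with
$\pd_RS^{-1}R\le1$, we prove that \emph{a flat module $F$ is
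$S$-strongly flat if and only if $S^{-1}F$ is projective over $S^{-1}R$
and $F/sF$ is projective over $R/sR$ for all $s\in S$}. This is
Optimistic Conjecture~1.1 of~\cite{PS}. It was proved there when $S$ is
countable or the $S$-torsion in $R$ is bounded, and another case was
treated in~\cite{BP}; see~\cite{HASZ} for a more recent discussion.
Theorem~\ref{optimistic} also settles the version for several
multiplicative subsets, Optimistic Conjecture~1.9 of~\cite{PS}.

We do not obtain a description of all the commutative rings for which
the localizations suffice. Theorem~\ref{nonlocal} shows that such a
description cannot be given in terms of the local rings: there is a
countable ring, all of whose local rings are Artinian, for which they do
not suffice.

The method is to filter the flat module in the derived category, with
local cohomology complexes as the successive quotients. This is a
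degreewise form of the local-to-global principle going back to
Neeman~\cite{Nee}; the same complexes are used to construct silting
objects in~\cite{HNS}. The Noetherian induction follows the pattern
of~\cite{PS,HPS}, where the multiplicative subsets have to be countable.
Here they are inverted one element at a time, which removes this
restriction and also shows that the vanishing of $\Ext^1$ from all
localizations forces the vanishing of the higher $\Ext$. In finite Krull
dimension, the weaker criterion that requires $\Ext^i_R(R_\p,C)=0$ for
all $i\ge1$ can alternatively be derived from the minimal
semi-flat-cotorsion replacements of Nakamura and Thompson~\cite{NT}.

\section{Filtered Complexes and Localizations}

All rings are commutative and unital. Multiplicative subsets contain~$1$
and may contain zero-divisors. A \emph{localization} of $R$ is a module
$S^{-1}R$. Complexes are graded cohomologically, $\D(R)$ is the derived
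category of $R$-modules, and $\ot$ means $\ot_R$. In
Sections~\ref{filtered-secn}--\ref{spectrum-secn}, the letter $X$ stands
for a bounded complex.\label{filtered-secn}

A \emph{filtration} of a module or complex $M$ is an increasing chain of
subobjects $(M_\alpha)_{\alpha\le\lambda}$, indexed by ordinals, with
$M_0=0$, \,$M_\lambda=M$, and $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$
at limit ordinals. One says that $M$ is a \emph{transfinite extension}
of the quotients $M_{\alpha+1}/M_\alpha$. We use the following form of
the \emph{Eklof--Trlifaj theorem} \cite{ET}, \cite[Theorem~8.5]{P}. Let
$\T$ be a set of modules containing~$R$. Then a module $F$ is a direct
summand of a transfinite extension of modules from $\T$ if and only if
$\Ext^1_R(F,C)=0$ for every $C$ with $\Ext^1_R(\T,C)=0$.

For $R'=S^{-1}R$ and a complex of $R'$-modules $N$, there is the
adjunction
\begin{equation}\label{adj}
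 \Hom_{\D(R)}(N,X)\simeq\Hom_{\D(R')}(N,\RHom_R(R',X)).
\end{equation}

The first lemma is the standard version of Eklof's lemma for complexes.

\begin{lem}\label{eklof}
Let $(M_\alpha)$ be a filtration of a complex $M$. If\/
$\Hom_{\D(R)}(M_{\alpha+1}/M_\alpha,X)=0$ for all $\alpha$, then\/
$\Hom_{\D(R)}(M,X)=0$.
\end{lem}

\begin{proof}
Replace $X$ by a bounded below complex of injectives $I$, so that
morphisms into it are homotopy classes of chain maps. Given
$f\colon M\to I$, we construct compatible null-homotopies $h_\alpha$ of
the restrictions $f|_{M_\alpha}$. At limit ordinals, take the union. At
a successor, extend $h_\alpha$ to a graded map $h$ on $M_{\alpha+1}$,
using injectivity. The chain map $f-dh-hd$ factors through
$M_{\alpha+1}/M_\alpha$, where it is null-homotopic by assumption.
Adding such a homotopy to $h$ gives $h_{\alpha+1}$.
\end{proof}

For a multiplicative subset $S$, let $K_S$ be the complex
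$R\to S^{-1}R$ in degrees $0$ and~$1$. For every complex $M$ there is a
distinguished triangle
\begin{equation}\label{triangle}
 K_S\ot M\lra M\lra S^{-1}M\lra K_S\ot M[1].
\end{equation}
When $S$ consists of the powers of $s$, we write $K(s)$ for~$K_S$. For a
finite sequence $\s=(s_1,\dots,s_m)$, put
$K(\s)=K(s_1)\ot\dots\ot K(s_m)$. For the empty sequence, $K(\s)=R$.

\begin{lem}\label{one-at-a-time}
Let $S$ be generated by elements $(s_\alpha)_{\alpha<\lambda}$, and let
$S_\alpha$ be the multiplicative subset generated by the $s_\beta$ with
$\beta<\alpha$. Let $M$ be a complex such that
$$
 \Hom_{\D(R)}(K(s_\alpha)\ot S_\alpha^{-1}M,\,X)=0
 \qquad\text{for all $\alpha<\lambda$}.
$$
Then\/ $\Hom_{\D(R)}(K_S\ot M,X)=0$.
\end{lem}

\begin{proof}
Let $U(s)$ be the telescope resolution
$\bigoplus_{n\ge0}Rf_n\to\bigoplus_{n\ge0}Re_n$ of $R[s^{-1}]$, where
$f_n\mapsto e_n-se_{n+1}$. The map $R\to U(s)$, \,$1\mapsto e_0$, is a
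termwise split embedding. Put $U_0=R$ and
$U_{\alpha+1}=U_\alpha\ot U(s_\alpha)\supset U_\alpha$, and take unions
at limit ordinals. By induction, the $U_\alpha$ are compatible free
resolutions of the modules $S_\alpha^{-1}R$, and all the embeddings
between them are termwise split.

Hence $U_\lambda/U_0$ is quasi-isomorphic to $K_S[1]$, and
$U_{\alpha+1}/U_\alpha$ is quasi-isomorphic to
$K(s_\alpha)\ot S_\alpha^{-1}R[1]$. These are bounded above complexes of
flat modules, so the quasi-isomorphisms survive tensoring with~$M$.
Apply Lemma~\ref{eklof} to $(U_\lambda/U_0)\ot M$ and $X[1]$.
\end{proof}

The next theorem holds over every commutative ring. It says in
particular that the cotorsion pair generated by all the localizations is
hereditary.

\begin{thm}\label{hereditary}
Let $\kappa$ be an infinite cardinal and $C$ an $R$-module such that\/
$\Ext^1_R(S^{-1}R,C)=0$ for all multiplicative subsets $S$ of
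cardinality at most~$\kappa$. Then\/ $\Ext^i_R(S^{-1}R,C)=0$ for all
such $S$ and all $i\ge1$.
\end{thm}

\begin{proof}
We use induction on the least cardinality $\lambda$ of a generating set
of~$S$. If $\lambda$ is finite, then $S^{-1}R=R[s^{-1}]$ for some $s$,
and this module has projective dimension at most~$1$.

Suppose that $\lambda$ is infinite and $i\ge2$. Index the generators by
$\lambda$, as in Lemma~\ref{one-at-a-time}. The
triangle~\eqref{triangle} gives an exact sequence
\begin{multline*}
 \Ext^{i-1}_R(S_\alpha^{-1}R,C)\lra
 \Hom_{\D(R)}(K(s_\alpha)\ot S_\alpha^{-1}R,\,C[i-1])\\
 \lra\Ext^i_R(S_{\alpha+1}^{-1}R,C).
\end{multline*}
Both $S_\alpha$ and $S_{\alpha+1}$ have fewer than $\lambda$ generators,
so the outer terms vanish. By Lemma~\ref{one-at-a-time},
$\Hom_{\D(R)}(K_S,C[i-1])=0$. This group maps onto
$\Ext^i_R(S^{-1}R,C)$, since $\Ext^i_R(R,C)=0$.
\end{proof}

\section{Projective Dimension and Strongly Flat Modules}

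In this section $R$ is any commutative ring. We start with a projective
dimension estimate on which the rest of the paper relies. For $e=0$, it
is a derived category counterpart of the results of \cite{PS} on
countable multiplicative subsets.

\begin{lem}\label{key}
Let $T_1,\dots,T_m\subset R$ be countable multiplicative subsets, $F$ a
flat module, and $e\ge0$ an integer. Suppose that\/ $\pd_{R/I}F/IF\le e$
for every ideal $I=(t_1,\dots,t_m)$ with $t_j\in T_j$. If $X$ is
concentrated in degrees $\le0$, then
$$
 \Hom_{\D(R)}(K_{T_1}\ot\dots\ot K_{T_m}\ot F,\,X[i])=0
 \qquad\text{for all $i>e$}.
$$
\end{lem}

\begin{proof}
List the elements of $T_j$ in a sequence in which each occurs infinitely
often, and let $t_{j,n}$ be the product of the first $n$ terms. Then
$K_{T_j}$ is the inductive limit of the complexes
$t_{j,n}\colon R\to R$, with transition maps equal to the identity in
degree~$0$. So $K_{T_1}\ot\dots\ot K_{T_m}$ is the inductive limit of
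the Koszul complexes $K_n$ on $t_{1,n},\dots,t_{m,n}$, placed in degrees
$0,\dots,m$. Put
$$
 I_n=(t_{1,n},\dots,t_{m,n}),\qquad X_n=\Hom_R(K_n,X),\qquad
 G^i_n=\Hom_{\D(R)}(F,X_n[i]).
$$
By the Milnor sequence, the group in question is an extension of
$\varprojlim_nG_n^i$ by $\varprojlim^1_nG_n^{i-1}$.

The complex $X_n$ is bounded and lies in degrees $\le0$. Its cohomology
is annihilated by $I_n$, and $H^0(X_n)=H^0(X)/I_nH^0(X)$. Since $F$ is
flat, for every $R/I_n$-module $N$ we have
\begin{equation}\label{vanish}
 \Ext^i_R(F,N)\simeq\Ext^i_{R/I_n}(F/I_nF,N)=0\qquad\text{for $i>e$}.
\end{equation}
It follows that $G_n^i=0$ for $i>e$, and that
$G_n^e=\Ext^e_R(F,H^0(X_n))$. The map $H^0(X_{n+1})\to H^0(X_n)$ is
surjective, and its kernel is an $R/I_{n+1}$-module. By~\eqref{vanish},
the map $G^e_{n+1}\to G^e_n$ is surjective. Thus
$\varprojlim^1_nG_n^e=0$.
\end{proof}

To pass to uncountable multiplicative subsets, we use Kaplansky's
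closure argument~\cite{Kap}. The last step of the proof is as in
\cite[Proposition~2.2]{HPS}.

\begin{lem}\label{kaplansky}
Suppose that\/ $\pd_RS^{-1}R\le1$. Then $K_S$ is isomorphic in $\D(R)$
to a transfinite extension of complexes $L$ of the following kind: $L$
is a complex of free modules in degrees $0$ and $1$, and $T^{-1}L$ is
acyclic for some countable multiplicative subset $T\subset S$.
\end{lem}

\begin{proof}
Choose a projective resolution $0\to P_1\to P_0\to S^{-1}R\to0$. After
adding a large free module to both terms, we may assume that they are
free. Lifting $R\to S^{-1}R$ to $P_0$, we represent $K_S$ by a complex
of free modules $d\colon R\oplus P_1\to P_0$. As $S^{-1}K_S$ is acyclic,
the map $S^{-1}d$ has an inverse~$h$.

Let $B$ be the disjoint union of bases of the two terms. Call a subset
$A\subset B$ closed if, for each $b\in A$, it contains all the basis
elements occurring in $d(b)$ or in $h(b)$, whichever is defined. Unions
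of closed subsets are closed, and every element lies in a countable
closed subset. So $B$ is the union of a continuous well-ordered chain of
closed subsets with countable successive differences. These span a
filtration by subcomplexes.

Each successive quotient $L=(L^0\to L^1)$ consists of free modules of
countable rank, and $h$ induces an inverse to
$S^{-1}L^0\to S^{-1}L^1$. This inverse is a countable column-finite
matrix over $S^{-1}R$, and the fact that it is an inverse amounts to
countably many equations. Let $T$ be generated by the denominators of
the entries and by elements of $S$ witnessing these equations. Then the
inverse exists over $T^{-1}R$.
\end{proof}

\begin{lem}\label{key-uncountable}
Let $S_1,\dots,S_m\subset R$ be multiplicative subsets with\/
$\pd_RS_j^{-1}R\le1$ for all~$j$. Let $F$ be a flat module such that
$F/IF$ is projective over $R/I$ for every ideal $I=(s_1,\dots,s_m)$ with
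$s_j\in S_j$. Then, for every module~$N$,
$$
 \Hom_{\D(R)}(K_{S_1}\ot\dots\ot K_{S_m}\ot F,\,N[1])=0.
$$
\end{lem}

\begin{proof}
The filtrations of Lemma~\ref{kaplansky} are termwise split, so they
survive tensor products. Applying Lemma~\ref{eklof} to each factor in
turn, we may replace $K_{S_j}$ by a complex $L_j$ as in
Lemma~\ref{kaplansky}, with its countable subset $T_j\subset S_j$.
By~\eqref{triangle}, $L_j\simeq K_{T_j}\ot L_j$ in $\D(R)$. Hence, for
$L=L_1\ot\dots\ot L_m$,
$$
 \Hom_{\D(R)}(L\ot F,N[1])\simeq
 \Hom_{\D(R)}(K_{T_1}\ot\dots\ot K_{T_m}\ot F,\,\Hom_R(L,N)[1]).
$$
The complex $\Hom_R(L,N)$ lies in degrees $-m,\dots,0$, so the
right-hand side vanishes by Lemma~\ref{key}.
\end{proof}

Let $S_1,\dots,S_m\subset R$ be multiplicative subsets. For
$J\subset\{1,\dots,m\}$, let $S_J$ be the multiplicative subset
generated by the $S_j$ with $j\in J$. Given elements $s_k\in S_k$ for
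all $k\notin J$, let $R_{J,\s}$ be the quotient of $S_J^{-1}R$ by the
ideal they generate.

\begin{thm}\label{optimistic}
Suppose that\/ $\pd_RS_J^{-1}R\le1$ for all $J$. Then a flat module $F$
is a direct summand of a transfinite extension of the modules
$S_J^{-1}R$ if and only if $R_{J,\s}\ot F$ is a projective
$R_{J,\s}$-module for all $J$ and~$\s$.
\end{thm}

\begin{proof}
The ``only if'' part is the easy one. A filtration with flat quotients
survives tensoring with $R_{J,\s}$, and $R_{J,\s}\ot S_{J'}^{-1}R$ is
$R_{J,\s}$ if $J'\subset J$ and zero otherwise.

Conversely, let $C$ satisfy $\Ext^1_R(S_J^{-1}R,C)=0$ for all~$J$. By
the Eklof--Trlifaj theorem, we have to show that $\Ext^1_R(F,C)=0$.
Applying~\eqref{triangle} for $S_1,\dots,S_m$ in turn, we present $F$ as
a finitely iterated extension in $\D(R)$ of the complexes
$$
 F_J=\Bigl(\bigotimes\nolimits_{k\notin J}K_{S_k}\Bigr)\ot S_J^{-1}F.
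$$
Put $R'=S_J^{-1}R$. The complex $\RHom_R(R',C)$ is a module $C'$ in
degree~$0$, so~\eqref{adj} gives
$\Hom_{\D(R)}(F_J,C[1])\simeq\Hom_{\D(R')}(F_J,C'[1])$. We have
$\pd_{R'}S_k^{-1}R'\le1$ for all~$k$. Hence the latter group vanishes by
Lemma~\ref{key-uncountable}, applied to the ring $R'$ and the flat
module $S_J^{-1}F$.
\end{proof}

For $m=1$, the direct summands in Theorem~\ref{optimistic} are the
\emph{$S$-strongly flat} modules, and we obtain Optimistic
Conjecture~1.1 of~\cite{PS}. The general case is Optimistic
Conjecture~1.9.

\section{Rings with Noetherian Spectrum}\label{spectrum-secn}

In this section the topological space $\Spec R$ is assumed to be
Noetherian. Then every prime ideal is the radical of a finitely
generated ideal.

For any complex $M$, each cohomology class of $K(\s)\ot M$ is
annihilated by a power of each~$s_j$, since $K(s_j)[s_j^{-1}]$ is
acyclic. Therefore
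\begin{equation}\label{torsion}
 K(\s)\ot M[t^{-1}]\ \text{ is acyclic for all }t\in\sqrt{(\s)}.
\end{equation}
By~\eqref{triangle}, appending such an element $t$ to $\s$ does not
change $K(\s)\ot M$ in $\D(R)$. So this object depends only on the
radical of~$(\s)$. For a prime $\p$, choose $\s$ with $\sqrt{(\s)}=\p$
and put
$$
 M\la\p\ra=K(\s)\ot M_\p.
$$
Working over $R_\p$, we see that any sequence $\s$ over which $\p$ is a
minimal prime gives the same object. When $R$ is Noetherian,
$M\la\p\ra$ computes the local cohomology of $M_\p$.

\begin{thm}\label{devissage}
Let $M$ be a complex such that\/ $\Hom_{\D(R)}(M\la\p\ra,X)=0$ for all
primes~$\p$. Then\/ $\Hom_{\D(R)}(M,X)=0$.
\end{thm}

\begin{proof}
We show that $\Hom_{\D(R)}(N,X)=0$ for $N=K(\s)\ot T^{-1}M$, where $\s$
is any finite sequence and $T$ is any multiplicative subset. The theorem
is the case when $\s$ is empty and $T=\{1\}$. We use Noetherian
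induction on the closed set $V(\s)\subset\Spec R$, for all $T$ at once.
If $V(\s)$ is empty, then $N$ is acyclic by~\eqref{torsion}.

Otherwise, choose a prime $\p$ minimal over $(\s)$ and put
$S=R\setminus\p$. Consider the triangle $K_S\ot N\to N\to N_\p$. The
complex $N_\p\simeq T^{-1}(M\la\p\ra)$ is acyclic if $T$ meets $\p$, and
is $M\la\p\ra$ if it does not. Either way, $\Hom_{\D(R)}(N_\p,X)=0$.

Now well-order the elements $s_\alpha$ of~$S$. In the notation of
Lemma~\ref{one-at-a-time},
$$
 K(s_\alpha)\ot S_\alpha^{-1}N\simeq
 K(\s,s_\alpha)\ot(S_\alpha T)^{-1}M.
$$
The closed set $V(\s,s_\alpha)\subset V(\s)$ does not contain $\p$, so
the induction assumption applies to these complexes.
Lemma~\ref{one-at-a-time} gives $\Hom_{\D(R)}(K_S\ot N,X)=0$.
\end{proof}

Call a flat module $F$ \emph{pointwise projective} if $F_\p/IF_\p$ is
projective over $R_\p/IR_\p$ for every prime $\p$ and every finitely
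generated ideal $I$ with $\sqrt I=\p$. Say that a multiplicative subset
$S$ \emph{detects} $\p$ if $\p$ is maximal among the primes disjoint
from~$S$. Thus $R\setminus\p$ detects $\p$, and $\{1\}$ detects all the
maximal ideals.

\begin{lem}\label{at-a-point}
Let $F$ be a pointwise projective flat module, and let $S$ detect~$\p$.
If\/ $\Ext^i_R(S^{-1}R,C)=0$ for all $i\ge1$, then\/
$\Hom_{\D(R)}(F\la\p\ra,C[i])=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
Put $R'=S^{-1}R$ and choose $\s$ with $\sqrt{(\s)}=\p$. The cohomology
modules of $K(\s)\ot S^{-1}F$ are $R'$-modules supported at the maximal
ideal $\p R'$, so localization at $\p$ does not change them. Hence
$F\la\p\ra\simeq K(\s)\ot S^{-1}F$. By~\eqref{adj}, the group in
question is
$$
 \Hom_{\D(R')}(K(\s)\ot S^{-1}F,\,\Hom_R(R',C)[i]).
$$
For $I=(s_1^{n_1},\dots,s_m^{n_m})$ with all $n_j\ge1$, the ring
$R'/IR'$ has only one prime, so it equals $R_\p/IR_\p$. If some $n_j=0$,
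it is the zero ring. Thus Lemma~\ref{key} applies over $R'$ with $e=0$.
\end{proof}

\begin{thm}\label{flat-description}
For a flat module $F$ over a ring $R$ with Noetherian spectrum, the
following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\Ext^1_R(F,C)=0$ for every module $C$ such that\/
$\Ext^i_R(R_\p,C)=0$ for all primes $\p$ and all $i\ge1$;
\item $F$ is a direct summand of a transfinite extension of
localizations of~$R$;
\item $F$ is pointwise projective.
\end{enumerate}
\end{thm}

\begin{proof}
(iii)\,$\Rightarrow$\,(i): Apply Lemma~\ref{at-a-point} with
$S=R\setminus\p$, and then Theorem~\ref{devissage} with $X=C[1]$.

(i)\,$\Rightarrow$\,(ii): By Theorem~\ref{hereditary}, any module that
is $\Ext^1$-orthogonal to all the localizations satisfies the hypothesis
in~(i). Use the Eklof--Trlifaj theorem.

(ii)\,$\Rightarrow$\,(iii): Every element of $A=R_\p/IR_\p$ is
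invertible or nilpotent, so $A\ot S^{-1}R$ is $A$ or~$0$. Hence $A\ot G$
is free for every transfinite extension $G$ of localizations.
\end{proof}

Recall from Bass~\cite{Bas} that a ring is \emph{perfect} if all flat
modules over it are projective. A local ring is perfect if and only if,
for every sequence $r_0,r_1,\dots$ in its maximal ideal, some product
$r_0\cdots r_n$ vanishes. Artinian rings are perfect.

\begin{cor}\label{which-rings}
For a ring $R$ with Noetherian spectrum, the following conditions are
equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item every module $C$ with\/ $\Ext^i_R(R_\p,C)=0$ for all primes $\p$
and all $i\ge1$ is cotorsion;
\item every module $C$ with\/ $\Ext^1_R(S^{-1}R,C)=0$ for all
multiplicative subsets $S$ is cotorsion;
\item the ring $R_\p/IR_\p$ is perfect for every prime $\p$ and every
finitely generated ideal $I$ with $\sqrt I=\p$.
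\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{flat-description} and the Eklof--Trlifaj theorem, each
of (i) and (ii) means that all flat modules are pointwise projective.
This clearly follows from~(iii).

For the converse we argue as in \cite[Proposition~4.1]{HPS}. If
$A=R_\p/IR_\p$ is not perfect, there are $r_0,r_1,\ldots\in\p$ with all
the products $r_0\cdots r_n$ nonzero in~$A$. Let $F$ be the inductive
limit of $R\xrightarrow{r_0}R\xrightarrow{r_1}\cdots$. Then $A\ot F$ is
nonzero and equal to $\p(A\ot F)$. It is not projective, since
projective modules over a local ring are free~\cite{Kap}.
\end{proof}

\section{Noetherian Rings of Arbitrary Krull Dimension}

In this section and the next, $R$ is a Noetherian ring. The rings
$R_\p/IR_\p$ considered above are then Artinian, so all flat modules are
pointwise projective. The Krull dimensions $\dim R/\p$ are allowed to be
infinite.

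\begin{thm}\label{main}
For a module $C$ over a Noetherian ring $R$, the following conditions
are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $C$ is cotorsion;
\item $\Ext^1_R(S^{-1}R,C)=0$ for all multiplicative subsets
$S\subset R$;
\item $\Ext^i_R(R_\p,C)=0$ for all primes $\p$ and all $i\ge1$;
\item $\Ext^i_R(R_\p,C)=0$ for all primes $\p$ and all integers
$1\le i\le\dim R/\p$.
\end{enumerate}
Every flat $R$-module is a direct summand of a transfinite extension of
localizations of~$R$.
\end{thm}

\begin{proof}
The implications (i)\,$\Rightarrow$\,(ii) and
(iii)\,$\Rightarrow$\,(iv) are obvious, and (ii)\,$\Rightarrow$\,(iii)
is provided by Theorem~\ref{hereditary}. The implication
(iii)\,$\Rightarrow$\,(i) and the last assertion follow from
Theorem~\ref{flat-description}.

Assuming (iv), we prove (iii) by induction on the height of~$\p$. We may
suppose that $e=\dim R/\p$ is finite and $i>e$. Apply
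Theorem~\ref{devissage} to $M=R_\p$ and $X=C[i]$. There are three kinds
of primes $\q$ to consider.

If $\q\not\subset\p$, then $M\la\q\ra$ is acyclic by~\eqref{torsion}. If
$\q\subsetneq\p$, then $M\la\q\ra=R\la\q\ra$, and
$\Hom_{\D(R)}(R\la\q\ra,C[i])=0$ by the induction assumption and
Lemma~\ref{at-a-point}.

Finally, $M\la\p\ra=K(\s)\ot R_\p$, where $\s$ generates~$\p$. The
quotient rings of $R$ by powers $s_1^{n_1},\dots,s_m^{n_m}$ have Krull
dimension at most~$e$. Flat modules over a Noetherian ring of Krull
dimension at most $e$ have projective dimension at most $e$
\cite[Corollaire~II.3.3.2]{RG}. So Lemma~\ref{key}, with $F=R_\p$, gives
$\Hom_{\D(R)}(M\la\p\ra,C[i])=0$.
\end{proof}

\begin{rem}
For $\dim R=1$, condition (iv) only requires $\Ext^1_R(R_\q,C)=0$ for
the finitely many nonmaximal primes~$\q$. The product of these $R_\q$ is
a localization of $R$, and we recover \cite[Theorem~13.9(b)]{P}.
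\end{rem}

Call a family $\mathcal S$ of multiplicative subsets a \emph{test
family} if every module $C$ with $\Ext^i_R(S^{-1}R,C)=0$ for all
$S\in\mathcal S$ and $i\ge1$ is cotorsion.

\begin{thm}\label{families}
A family $\mathcal S$ is a test family if and only if every nonmaximal
prime of $R$ is detected by some $S\in\mathcal S$.
\end{thm}

\begin{proof}
The ``if'' part follows from Lemma~\ref{at-a-point} and
Theorem~\ref{devissage}, using $S=\{1\}$ for the maximal ideals.

Conversely, suppose that $\mathcal S$ is a test family and that a
nonmaximal prime $\p$ is detected by no member of it. Let $\T$ consist
of $R$, the modules $S^{-1}R$ for $S\in\mathcal S$, and all their
syzygies in some fixed free resolutions. By the Eklof--Trlifaj theorem,
$R_\p$ is a direct summand of a transfinite extension $G$ of modules
from~$\T$. Since these modules are flat, $G/\p G$ is a transfinite
extension of modules $T/\p T$ with $T\in\T$. It contains the field of
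fractions $k(\p)$ of $R/\p$.

Each nonzero $T/\p T$ is either a submodule of a free $R/\p$-module or a
proper subring $S^{-1}(R/\p)$ of $k(\p)$. In both cases it is
torsion-free over $R/\p$ and admits no nonzero map from $k(\p)$, because
$R/\p$ is not a field. Consider the first term of the filtration of
$G/\p G$ that contains $1\in k(\p)$. It contains all of $k(\p)$, as the
quotient by it is torsion-free. So $k(\p)$ maps nontrivially to one of
the modules $T/\p T$, a contradiction.
\end{proof}

The ``if'' part of the next corollary for $\kappa=\aleph_0$ is
\cite[Theorem~1.17]{PS}.

\begin{cor}
Let $\kappa$ be an infinite cardinal. Every flat $R$-module is a direct
summand of a transfinite extension of modules $S^{-1}R$ with
$|S|\le\kappa$ if and only if\/ $|\Spec R|\le\kappa$.
\end{cor}

\begin{proof}
By Theorems~\ref{hereditary} and~\ref{families}, the first condition
means that every prime is detected by some $S$ with $|S|\le\kappa$. If
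$|\Spec R|\le\kappa$, choose an element of $\q\setminus\p$ for each
prime $\q\supsetneq\p$. These elements generate such an $S$ for~$\p$.

Conversely, if $S$ detects $\p$, then every prime immediately above $\p$
is minimal over $\p+sR$ for some $s\in S$. So there are at most $\kappa$
of them. Every prime is reached from one of the finitely many minimal
primes in finitely many such steps.
\end{proof}

\section{Resolutions by Products of Contramodules}

An $R$-module $P$ is a \emph{$\p$-contramodule} if
$\Ext^i_R(R[s^{-1}],P)=0$ for all $s\in\p$ and $i\ge0$. We call $P$ a
\emph{local $\p$-contramodule} if it is also an $R_\p$-module. Local
$\p$-contramodules are closed under kernels and cokernels
\cite[Theorem~1.2(a)]{P}, and they are cotorsion $R$-modules
\cite[Lemma~9.1 and Theorem~9.3]{P}. Since such a module $P$ has no
nonzero $s$-divisible submodules for $s\in\p$, we have
\begin{equation}\label{hom-zero}
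 \Hom_R(R_\q,P)=0\qquad\text{whenever $\p\not\subset\q$}.
\end{equation}

We need two more known results. Every module is the quotient of a flat
module by a cotorsion submodule \cite{BBE}, \cite[Theorem~8.6]{P}. Every
flat cotorsion module is a product $\prod_{\p\in\Spec R}G(\p)$ of local
$\p$-contramodules \cite{En}, \cite[Theorem~11.10]{P}.

For $r\ge0$, call a module $C$ \emph{$r$-reduced} if $\Hom_R(R_\q,C)=0$
for all primes $\q$ of height less than~$r$. Every module is
$0$-reduced, and the $1$-reduced abelian groups are the reduced ones.

\begin{lem}\label{orthogonal}
Let $C$ be an $r$-reduced cotorsion module. Let $M$ be a module that,
for every prime $\q$ of height at least $r$, decomposes into finitely
many direct summands, on each of which some element of $\q$ acts
invertibly. Then\/ $\Ext^i_R(M,C)=0$ for all $i\ge0$.
\end{lem}

\begin{proof}
If $\hgt\q\ge r$, then $M\la\q\ra$ is acyclic by~\eqref{torsion}. If
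$\hgt\q<r$, then $\RHom_R(R_\q,C)=0$, so
$\Hom_{\D(R)}(M\la\q\ra,C[i])=0$ by~\eqref{adj}. Apply
Theorem~\ref{devissage}.
\end{proof}

Lemma~\ref{orthogonal} applies to the following modules $M$, where each
$N(\p)$ is an arbitrary $R_\p$-module:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $R_\p[s^{-1}]$, where $\hgt\p=r$ and $s\in\p$;
\item $\prod_{\hgt\p<r}N(\p)$;
\item $\prod_{\hgt\p=r}N(\p)\big/\bigoplus_{\hgt\p=r}N(\p)$.
\end{enumerate}
In case (a), either $\q=\p\ni s$, or $\q$ has an element outside~$\p$.
In case (b), no index $\p$ contains $\q$, and we sort the indices
according to which of finitely many generators of $\q$ is the first to
lie outside~$\p$. Case (c) is treated in the same way after discarding
the index $\p=\q$, which does not change~$M$.

\begin{lem}\label{step}
For every $r$-reduced cotorsion module $C$ there is an exact sequence
$0\to C'\to P\to C\to0$ in which $P=\prod_{\hgt\p\ge r}P(\p)$ is a
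product of local $\p$-contramodules and $C'$ is an $(r+1)$-reduced
cotorsion module.
\end{lem}

\begin{proof}
Choose a surjection $\pi\colon G\to C$ with $G$ flat and $\ker\pi$
cotorsion. Then $G$ is flat cotorsion, so $G=\prod_\p G(\p)$. By
case~(b), $\pi$ vanishes on $\prod_{\hgt\p<r}G(\p)$.

Let $\hgt\p=r$. The module $C(\p)=\Hom_R(R_\p,C)=\RHom_R(R_\p,C)$ is a
local $\p$-contramodule. Indeed, for $s\in\p$ we have
$\Ext^i_R(R[s^{-1}],C(\p))\simeq\Ext^i_R(R_\p[s^{-1}],C)=0$ by case~(a).
The restriction of $\pi$ to $G(\p)$ factors through an $R_\p$-linear map
$G(\p)\to C(\p)$. Let $N(\p)$ be the kernel of this map and
$P(\p)\subset C(\p)$ its image. Both are local $\p$-contramodules. The
map $\pi$ vanishes on the direct sum of the $N(\p)$, and therefore, by
case~(c), on their product.

For $\hgt\p>r$, put $P(\p)=G(\p)$. We have shown that $\pi$ factors
through the quotient $P=\prod_{\hgt\p\ge r}P(\p)$ of~$G$. Let $C'$ be
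the kernel of $P\to C$. Every map from a flat module to $C$ lifts to
$G$, hence to~$P$. As $P$ is cotorsion, it follows that $C'$ is
cotorsion.

By~\eqref{hom-zero}, $\Hom_R(R_\q,P)$ vanishes for $\hgt\q<r$ and equals
$P(\q)$ for $\hgt\q=r$. In the latter case it maps injectively to
$\Hom_R(R_\q,C)=C(\q)$. Thus $C'$ is $(r+1)$-reduced.
\end{proof}

\begin{thm}\label{resolution}
Let $r\ge0$. A module $C$ over a Noetherian ring $R$ is cotorsion and
$r$-reduced if and only if there is an exact sequence
$$
 \cdots\lra P_2\lra P_1\lra P_0\lra C\lra0,\qquad
 P_n=\prod\nolimits_{\hgt\p\ge n+r}P_n(\p),
$$
in which each $P_n(\p)$ is a local $\p$-contramodule. If\/ $\dim R=d$ is
finite, then $P_n=0$ for $n>d-r$.
\end{thm}

\begin{proof}
Iterating Lemma~\ref{step} produces such a resolution. Conversely,
suppose that a resolution is given. If it is finite, then $C$ and all
the syzygies are cotorsion, because the cokernel of an injective map of
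cotorsion modules is cotorsion. In general, splice it with an injective
resolution of~$C$. In an acyclic complex of cotorsion modules all the
modules of cocycles are cotorsion, by the periodicity theorem
of~\cite{BCE}, so the same conclusion holds. Therefore $\Hom_R(R_\q,C)$
is a quotient of $\Hom_R(R_\q,P_0)$, which vanishes for $\hgt\q<r$
by~\eqref{hom-zero}.
\end{proof}

\begin{rem}
For $r=0$, the theorem describes all the cotorsion modules. For $r=d$,
it says that the $d$-reduced cotorsion modules are the products of
contramodules at the maximal ideals of height~$d$. When $d=1$, this is
the decomposition in \cite[Corollary~13.13(b)]{P}.
\end{rem}

\begin{rem}
The length $d$ cannot be improved. Let $\m=(\s)$ be a maximal ideal of
height $d$, and let $E$ be the injective envelope of $R/\m$. For a
product $P$ of local $\p$-contramodules we have
$\RHom_R(K(\s),P)\simeq P(\m)$. Indeed, the factors with $\p\ne\m$
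contribute nothing by~\eqref{adj} and~\eqref{torsion}, and the terms of
$K(\s)$ in positive degrees are finite sums of modules $R[t^{-1}]$ with
$t\in\m$. So if $E$ has a resolution of length $l$ by such products,
then $\RHom_R(K(\s),E)$ has no cohomology in degrees below~$-l$. Its
cohomology in degree $-d$ is $\Hom_R(H^d_\m(R),E)$, which is nonzero by
Grothendieck's nonvanishing theorem. Hence $l\ge d$.
\end{rem}

\section{Two Counterexamples}

We first show that the bound in Theorem~\ref{main}(iv) is sharp. For
earlier computations of this kind over polynomial rings, notably in two
variables, see \cite[Proposition~3.2]{Gr} and~\cite{Nak}. Define
cardinals by $\lambda_0=\aleph_0$ and
$\lambda_j=(2^{\lambda_{j-1}})^+$.

\begin{thm}\label{sharp}
Let $d\ge1$, let $k$ be a field with $|k|\ge\lambda_d$, and put
$R=k[x_1,\dots,x_d]$. Then\/ $\Ext^i_R(R_\p,R)=0$ for all primes $\p$
and all $i<d$, but $R$ is not a cotorsion $R$-module. Thus $C=R$
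satisfies all the conditions in Theorem~\textup{\ref{main}(iv)} except
the one with $\p=0$ and $i=d$.
\end{thm}

\begin{proof}
Since $R$ is not $x_1$-adically complete, $\Ext^1_R(R[x_1^{-1}],R)\ne0$
by \cite[Theorem~2.3(a)]{P}. So $R$ is not cotorsion.

Fix $\p$. For each $j$, at most one element $x_j-b$ with $b\in k$ lies
in~$\p$. Choose $B_j\subset k$ of cardinality $\lambda_j$ with
$x_j-b\notin\p$ for all $b\in B_j$. Put $A_j=k[x_1,\dots,x_j]$, and let
$F_j$ be obtained from $A_j$ by inverting all the $x_l-b$ with $l\le j$
and $b\in B_l$. We claim that, for every $k$-vector space $V$,
\begin{equation}\label{claim}
 \Ext^i_{A_j}(F_j,\,V\ot_kA_j)=0\qquad\text{for $i<j$}.
\end{equation}
As $R_\p$ is an $F_d$-module, the theorem follows from the case $j=d$,
\,$V=k$ by~\eqref{adj}.

We prove~\eqref{claim} by induction, the case $j=0$ being trivial. Write
$A=A_{j-1}$ and $y=x_j$, and let $S$ be generated by the $y-b$ with
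$b\in B_j$. Then
$$
 \RHom_{A_j}(F_j,\,V\ot_kA_j)\simeq
 \RHom_{A_j}\bigl(S^{-1}A_j,\,\RHom_A(F_{j-1},\,V[y]\ot_kA)\bigr).
$$
By the induction assumption, the inner complex has no cohomology below
degree $j-1$. So it suffices to show that an element of
$\Ext^{j-1}_A(F_{j-1},V[y]\ot_kA)$ that is divisible by all the $y-b$
vanishes.

Choose a free resolution of $F_{j-1}$ over $A$ with terms $A^{(I_n)}$,
where $|I_n|\le\lambda_{j-1}$, and put $I_{-1}=\varnothing$. Represent
the element by a cocycle $w\in(V[y]\ot_kA)^{I_{j-1}}$. Substituting
$y=b$ gives a coboundary $w(b)=\partial u_b$, with
$u_b\in(V\ot_kA)^{I_{j-2}}$. The total degrees in $x_1,\dots,x_{j-1}$ of
the components of $u_b$ define a function $I_{j-2}\to\Z_{\ge0}$, where
zero is assigned degree~$0$. There are at most $2^{\lambda_{j-1}}$ such
functions. Hence one function $\nu$ occurs for infinitely many
$b\in B_j$.

Consider the equation $\partial u=w$ for an unknown
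$u\in(V[y]\ot_kA)^{I_{j-2}}$ with degrees bounded by~$\nu$. Comparing
the coefficients of the monomials in $x_1,\dots,x_{j-1}$ turns it into a
system of linear equations with coefficients in $k$ and with unknowns
and right-hand sides in $V[y]$. Each equation involves finitely many
unknowns. Such a system is solvable if and only if every $k$-linear
relation among its left-hand sides holds for its right-hand sides. A
relation applied to the right-hand sides gives an element of $V[y]$.
This element vanishes at infinitely many $b$, because $u_b$ solves the
specialized system. So it is zero, and $w$ is a coboundary.
\end{proof}

The second example shows that the assumption on the spectrum in
Theorem~\ref{flat-description} and Corollary~\ref{which-rings} cannot be
omitted. In the terminology of~\cite{HPS}, it is a locally perfect ring
that is not CFQ.

\begin{thm}\label{nonlocal}
There exist a countable ring $R$, all of whose local rings are Artinian
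of length at most $2$, and a countably presented flat $R$-module $F$
that does not embed into any transfinite extension of localizations
of~$R$.
\end{thm}

\begin{proof}
Let $k$ be a countable field, $\Omega$ the Cantor set, and
$Y\subset\Omega$ a countable dense subset. Let $B$ be the ring of
locally constant functions $\Omega\to k$, and put
$$
 R=B\oplus\bigoplus\nolimits_{y\in Y}k\epsilon_y,\qquad
 b\epsilon_y=b(y)\epsilon_y,\qquad\epsilon_y\epsilon_z=0
 \quad(b\in B;\ y,z\in Y).
$$
Then $\Spec R=\Omega$. The local ring $R_x$ is $k$ for $x\notin Y$, and
$R_y=k[\epsilon_y]/(\epsilon_y^2)$ for $y\in Y$. Localizing a module at
$x$ amounts to restricting it to smaller and smaller clopen
neighborhoods of~$x$. So every germ comes from an element of the module,
and an equation that holds at $x$ holds near~$x$. Each local ring of
$S^{-1}R$ is some $R_x$. More precisely, $(S^{-1}R)_x$ is $R_x$ or~$0$
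for every $x$, so $S^{-1}R$ is a cyclic $R$-module.

For each $y\in Y$, choose a sequence of distinct points of
$Y\setminus\{y\}$ converging to $y$, and let $D_y$ be the set of its
terms. Define $e_y\in\prod_{z\in Y}R_z$ to have the component $1$ at
$y$, the component $\epsilon_z$ at each $z\in D_y$, and zero components
elsewhere. Let $F$ be the submodule generated by all the~$e_y$. The
element $f_y=\epsilon_ye_y\ne0$ has its only nonzero component at~$y$.

The germ of $e_y$ vanishes outside the closed set $D_y\cup\{y\}$, and it
equals the germ of $f_z$ at $z\in D_y$. Hence $F_x=0$ for $x\notin Y$.
For $y\in Y$, the module $F_y$ is generated by $e_y$ and projects onto
$R_y$, so $F_y\simeq R_y$. Thus $F$ is flat. It is countably presented
because $R$ and $F$ are countable.

Suppose that $F\subset G$, where $G$ has a filtration $(G_\alpha)$ by
localizations. Let $\alpha$ be the least ordinal such that
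$G_{\alpha+1}$ contains some $f_y$, and fix this~$y$. We work in
$\bar G=G/G_\alpha$. The image of every $f_z$ in $\bar G$ is nonzero, so
it has a nonzero germ at~$z$. Let $h$ generate the localization
$H=G_{\alpha+1}/G_\alpha$.

The module $\bar G/H$ is flat, and $\epsilon_ye_y\in H$. On a flat
$R_y$-module the kernel of $\epsilon_y$ equals its image. So there are
$r\in R$ and $g\in\bar G$ such that
$$
 e_y=rh+\epsilon_yg\qquad\text{in $\bar G_y$}.
$$
Then $\epsilon_yrh=f_y\ne0$ in $\bar G_y$, so $r$ is invertible at~$y$.
Choose $z\in D_y$ so close to $y$ that $r$ is invertible at $z$ and the
displayed equation holds at~$z$. At this point $\epsilon_y=0$ and
$e_y=f_z$. Hence $f_z=rh$ generates $H_z$. But $f_z$ is nonzero at $z$
and is annihilated by $\epsilon_z$, whereas $H_z$ is either $0$
or~$R_z$. This is a contradiction.
\end{proof}

\end{document}
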